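\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{definition}{Definition}[section]
\newtheorem{procedure}{Procedure}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Phib}{\bar\Phi}

\begin{document}

\noindent{\sffamily\bfseries\Large Discovering findings that replicate from a positively dependent primary study: the exact worst-case false discovery rate}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsf{Abstract. \ The two stage replicability procedure of Bogomolov and Heller tests $m$ hypotheses at level $q_1$ in a primary study and a selected subset at level $q_2$ in a follow-up study. Its FDR is at most $q_1+q_2$ if the primary study $p$-values are independent. Under dependence the known guarantee divides $q_1$ by a factor as large as $\log m$, and this modification was conjectured to be unnecessary for the dependencies met in practice. We show that when both studies have property PRDS, the worst-case FDR is exactly $q_1+q_2+q_1\log\{(1-q_2)/q_1\}$. The upper bound holds for every selection rule and gives a modification that is free of $m$. The lower bound holds for the standard selection rules, and for every procedure that asymptotically makes as many discoveries under independence. The nominal level can also be exceeded under local positive dependence, and for Gaussian statistics with arbitrarily small nonnegative correlations. Finally, we give a procedure for a follow-up study of planned size that needs no modification when the plan is met, and we find its exact worst-case FDR.}

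\medskip

\noindent\textsf{Keywords: \ False discovery rate; genome-wide association studies; positive regression dependence; replicability analysis; selection}

\section{Introduction}

A genome-wide association study (GWAS) scans a very large number $m$ of hypotheses, and a few promising ones are then examined in an independent follow-up study. A finding replicates if its null hypothesis is false in both studies. \citet{BH13} introduced a procedure that controls the false discovery rate (FDR) of such claims. It adjusts the primary study $p$-values for all $m$ hypotheses at level $q_1$, and the follow-up study $p$-values only for the selected hypotheses at level $q_2$. Their main theorem bounds the FDR by $q_1+q_2$ when the $p$-values are independent and the selection rule satisfies a stability condition. The procedure is the basis of the $r$-values of \citet{HBB14}; see \citet{BH23} for a review of the area.

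In a GWAS the primary study $p$-values are dependent. For the procedure of \citet{BH95}, henceforth the BH procedure, positive dependence of type PRDS costs nothing \citep{BY01}. The same is true in the follow-up study of the two stage procedure. For a dependent primary study, however, the available guarantees are those for arbitrary dependence, and they divide $q_1$ by as much as $\sum_{i=1}^m1/i$. This factor is $13.9$ in the Crohn's disease example of \citet{BH13}. They conjectured that their procedure inherits the robustness of the BH procedure. \citet{HBB14} repeated the conjecture, and named positive dependence and local dependence in the primary study as questions for further research.

The obstacle is a lack of monotonicity. Smaller primary study $p$-values lead to more selected hypotheses, hence to stricter thresholds in the follow-up study, and possibly to fewer discoveries. The usual argument under PRDS needs the number of discoveries to move in the opposite direction.

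We settle the question for PRDS. The supremum of the FDR over all models in which both studies have this property is
\[
q_1+q_2+q_1\log\frac{1-q_2}{q_1}.
\]
Thus a modification is necessary, but it need not grow with $m$, and no condition on the selection rule is required. For $q_1=q_2=0.025$ the supremum is $0.142$. Redesigning the procedure does not help: any procedure that asymptotically makes as many discoveries under independence has a worst-case FDR at least as large. The extra term can be avoided by committing in advance to the size of the follow-up study.

Section \ref{sec-notation} sets the notation and reviews the closest results. Section \ref{sec-main} gives the worst-case FDR and the optimal modification. Section \ref{sec-planned} treats a follow-up study of planned size. Section \ref{sec-examples} gives examples with local and with Gaussian dependence, and returns to the Crohn's disease data. Section \ref{sec-discussion} lists what remains open. The proofs are in the appendices.

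\section{Notation, Goal, and Review}\label{sec-notation}

Let $h_{ij}=1$ if hypothesis $j\in\{1,\ldots,m\}$ is false in study $i\in\{1,2\}$, and $h_{ij}=0$ otherwise. Study one is the primary study. Let $I_{kl}=\{j:(h_{1j},h_{2j})=(k,l)\}$ and $f_{kl}=|I_{kl}|/m$. A discovery is true if its index is in $I_{11}$. The false discovery proportion (FDP) is the number of false discoveries divided by the number of discoveries, with $0/0=0$, and the FDR is its expectation.

Let $P_i=(P_{i1},\ldots,P_{im})$ be the $p$-values of study $i$; only the selected coordinates of $P_2$ need be observed. Throughout, $P_2$ is independent of the primary study data, and $\Pr(P_{ij}\le x)\le x$ for all $x\geq 0$ whenever $h_{ij}=0$. Vectors are ordered componentwise. We write $H_n=\sum_{i=1}^n1/i$, and $\Phib$ for the right tail of the standard normal distribution.

\begin{definition}\citep{BY01}
A vector $P$ of $p$-values has property PRDS if $\Pr(P\in D\mid P_j=x)$ is nondecreasing in $x$ for each increasing set $D$ and each true null hypothesis $j$.
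\end{definition}

\begin{procedure}\label{proc-main}\citep[Procedure 3.2]{BH13}
The two stage procedure with levels $(q_1,q_2)$:
\begin{enumerate}
\item Using the primary study data, select a set $\mathcal R_1$ for follow-up, and let $R_1=|\mathcal R_1|$.
\item For $r=0,1,\ldots,m$ let
\[
\mathcal R(r)=\left\{j\in\mathcal R_1:\ P_{1j}\le \frac{rq_1}{m},\ P_{2j}\le\frac{rq_2}{R_1}\right\},
\]
and let $R=\max\{r:|\mathcal R(r)|\ge r\}$. The discoveries are the elements of $\mathcal R(R)$.
\end{enumerate}
\end{procedure}

By maximality there are exactly $R$ discoveries. We call the selection rule \emph{standard} if it selects the $p$-values at most a fixed $t\in(0,1)$, or if it selects the rejections of the BH procedure at a fixed level in $(0,1)$.

Let $f\in(0,1]$ be a known upper bound on $f_{01}$. The choice $f=1$ is always available, and a lower bound $l_{00}$ on $f_{00}$ gives $f=1-l_{00}$. Let $\mathcal M_f$ be the class of models, with any $m$, in which $f_{01}\le f$ and both $P_1$ and $P_2$ have property PRDS. Our goal is to find the supremum of the FDR over $\mathcal M_f$.

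\subsection{Known guarantees}

A selection rule is valid in the sense of \citet{BH13} if changing a selected $p$-value, in such a way that it stays selected, leaves $\mathcal R_1$ unchanged. For a valid rule, independent primary study $p$-values and a PRDS follow-up study, their Theorems 3.2 and S3.1 give $\FDR\le q_1+q_2$. Their Theorem 3.3 allows arbitrary dependence in the primary study if $q_1$ is replaced by $q_1/H_m$. If all selected $p$-values are at most $t$, it is enough to use the largest $x$ with $x(1+H_{\lceil tm/x-1\rceil})=q_1$. For a fixed $t$ this also costs a factor of order $\log m$. \citet{HBB14} enlarge the primary study level to $q_1/\{1-l_{00}(1-q_2)\}$, with the same two modifications under dependence. \citet{BH18} treat two studies that are both fully observed, again with either independence or harmonic factors.

\subsection{The FDR-linking approach}

In a single study, \citet{Su18} considers procedures whose $R$ rejected $p$-values are all at most $\alpha R/m$. These are the self-consistent procedures of \citet{BR08}. He bounds their FDP in terms of the \citet{Simes86} combination of the null $p$-values, and deduces that $\FDR\le\alpha+\alpha\log(1/\alpha)$ when the null $p$-values are PRDS among themselves. Our upper bound in Theorem \ref{thm-upper} is a conditional version of this argument.

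His matching example, for small $\alpha$, applies the BH procedure to non-null $p$-values that violate PRDS. It therefore does not show whether any loss occurs in $\mathcal M_f$. Monotonicity is also the condition under which \citet{KSB23} control the FDR of a filtered rejection set under PRDS.

\section{Replicability analysis with a positively dependent primary study}\label{sec-main}

For $a,b>0$ with $a+b<1$, define
\begin{equation}\label{eq-Psi}
\Psi(a,b)=\int_0^1\min\left(1,\ b+\frac au\right)du=a+b+a\log\frac{1-b}{a}.
\end{equation}

\begin{theorem}\label{thm-upper}
Assume that $P_2$ has property PRDS, that $(P_{1j})_{j\in I_{01}}$ has property PRDS, and that $f_{01}\le f$ and $fq_1+q_2<1$. Then, for every selection rule, Procedure \ref{proc-main} satisfies
\[
\FDR\le\Psi(fq_1,q_2).
\]
\end{theorem}
See Appendix \ref{app-upper} for the proof.

No assumption is made on the dependence of the primary study $p$-values outside $I_{01}$. The selection may be adaptive or informal, and may use any of the primary study data.

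We next show that the bound cannot be lowered in the smaller class $\mathcal M_f$, either for Procedure \ref{proc-main} or for any competitor that is not more conservative. A competitor may use all $2m$ $p$-values and may be randomized.

\begin{definition}\label{def-pace}
A procedure with discovery set $\mathcal D$ \emph{keeps pace} with Procedure \ref{proc-main} if, whenever the pairs $(P_{1j},P_{2j})$ are drawn independently from a fixed distribution on $[0,1]^2$, we have $\Pr(|\mathcal D|\ge R-\epsilon m)\to1$ as $m\to\infty$ for every $\epsilon>0$.
\end{definition}

Only the numbers of discoveries are compared, and only under independence.

\begin{theorem}\label{thm-sharp}
Let $fq_1+q_2<1$, and fix any standard selection rule.
\begin{enumerate}
\item The supremum over $\mathcal M_f$ of the FDR of Procedure \ref{proc-main} equals $\Psi(fq_1,q_2)$.
\item For every procedure that keeps pace with Procedure \ref{proc-main}, the supremum over $\mathcal M_f$ of the FDR is at least $\Psi(fq_1,q_2)$.
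\end{enumerate}
Both statements remain true if the follow-up study $p$-values are required to be independent.
\end{theorem}
See Appendix \ref{app-sharp} for the proof.

Since $\Psi(q_1,q_2)>q_1+q_2$, the main theorem of \citet{BH13} does not extend to a PRDS primary study for any choice of levels with $q_1+q_2<1$. The two theorems also identify the best modification. The function $\Psi(a,b)$ increases in $a$ from $b$ to $1$, which gives the following.

\begin{corollary}\label{cor-level}
Let $0<q_2<q<1$, and let $\widetilde q_1\in(0,(1-q_2)/f)$ solve $\Psi(f\widetilde q_1,q_2)=q$. Procedure \ref{proc-main} with levels $(\widetilde q_1,q_2)$ controls the FDR at level $q$ on $\mathcal M_f$ for every selection rule. With a standard selection rule, no larger primary study level does so.
\end{corollary}

For $f=1$, $q=0.05$ and $q_2=0.01$, the level $0.04$ is divided by $6.0$, whatever the value of $m$. This is less than $H_m$ once $m$ exceeds a few hundred. The second modification of \citet{BH13} remains preferable when $tm$ is small.

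\begin{remark}\label{rem-ext}
Theorem \ref{thm-upper} has three extensions, which are verified at the end of Appendix \ref{app-upper}.
\begin{enumerate}
\item The primary study enters only through the Simes combination $U$ of $(P_{1j})_{j\in I_{01}}$. If $\Pr(U\le u)\le Cu$ for all $u$ and $Cfq_1+q_2<1$, then $\FDR\le\Psi(Cfq_1,q_2)$. \citet{Wei26} proved this condition with $C=e$ for two-sided Gaussian tests with any correlation matrix.
\item The follow-up study may have arbitrary dependence if $q_2$ is replaced by $q_2/H_{R_1}$ in step 2 of Procedure \ref{proc-main}.
\item Procedure 4.1 of \citet{BH13} takes the union of two applications of Procedure \ref{proc-main} in which the roles of the studies are exchanged, with levels scaled by $w\in(0,1)$ and $1-w$. On $\mathcal M_1$ its FDR is at most $\Psi(wq_1,wq_2)+\Psi((1-w)q_1,(1-w)q_2)$.
\end{enumerate}
\end{remark}

\section{Replicability analysis with a follow-up study of planned size}\label{sec-planned}

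Theorem \ref{thm-sharp} concerns procedures that adapt to any number of selected hypotheses. Often the follow-up study has a budget of $K\ge1$ hypotheses that is fixed before the primary study is analyzed. Call a screening rule $\mathcal S=\mathcal S(P_1)\subseteq\{1,\ldots,m\}$ \emph{monotone} if $p\le p'$ implies $\mathcal S(p')\subseteq\mathcal S(p)$. The standard selection rules are monotone.

\begin{procedure}\label{proc-planned}
The planned size procedure with a monotone screening rule $\mathcal S$ and parameters $(K,q_1,q_1',q_2)$, where $0\le q_1'\le q_1$:
\begin{enumerate}
\item If $|\mathcal S|\le K$, let $\mathcal R_1=\mathcal S$, and apply step 2 of Procedure \ref{proc-main} with levels $(q_1,q_2)$ and with $K$ in place of $R_1$.
\item If $|\mathcal S|>K$, apply Procedure \ref{proc-main} with levels $(q_1',q_2)$ and any selection rule.
\end{enumerate}
\end{procedure}

\begin{theorem}\label{thm-planned}
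Let $a=fq_1$ and $a'=fq_1'$, and assume $a+q_2<1$. For a model in $\mathcal M_f$ let $\beta=\Pr(|\mathcal S|>K)$. Then Procedure \ref{proc-planned} satisfies
\begin{align}
\FDR&\le q_2+a(1-\beta)+\int_0^\beta\min\left(1-q_2,\ \frac{a'}{u}\right)du\label{eq-planned1}\\
&\le a+q_2+a'\log\frac{1-q_2}{a}.\label{eq-planned2}
\end{align}
If $q_1'>0$, $\mathcal S$ is a standard rule, and step 2 also selects $\mathcal S$, then \eqref{eq-planned2} is the supremum of the FDR over $\mathcal M_f$ and $K$.
\end{theorem}
See Appendix \ref{app-planned} for the proof.

The logarithm now multiplies only the level that is used when the plan fails. With $q_1'=0$, the FDR is at most $q_1+q_2$ under PRDS in both studies. A positive $q_1'$ insures against a budget that turns out to be too small. For example, $(q_1,q_1',q_2)=(0.03,0.00285,0.01)$ controls the FDR at level $0.05$ on $\mathcal M_1$. For $m=635{,}547$, this $q_1'$ is nearly the level $0.04/H_m$ that the harmonic modification uses in all cases, and $q_1$ is ten times larger. The cost is that $K$ replaces $R_1$ in step 1.

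Theorem \ref{thm-planned} also applies to the unmodified procedure when a fixed number of hypotheses is selected.

\begin{corollary}\label{cor-topK}
Let $fq_1+q_2<1$. Suppose that Procedure \ref{proc-main} selects the $K<m$ smallest primary study $p$-values, and let $P_{1(K+1)}$ be the next smallest. Then on $\mathcal M_f$,
\[
\FDR\le fq_1+q_2+\Pr\left(P_{1(K+1)}\le Kq_1/m\right).
\]
\end{corollary}
\begin{proof}
Let $\mathcal S=\{j:P_{1j}\le Kq_1/m\}$. If $|\mathcal S|\le K$, then all of $\mathcal S$ is selected, and no hypothesis outside $\mathcal S$ can belong to $\mathcal R(r)$ for $r\le K$. Hence the discoveries are those of Procedure \ref{proc-planned} with $q_1'=q_1$. The integral in \eqref{eq-planned1} is at most $\beta$.
\end{proof}

\section{Examples}\label{sec-examples}

The models behind Theorem \ref{thm-sharp} have one latent variable that affects the whole primary study, and discrete $p$-values. The first two examples show that neither feature is needed for the FDR to exceed its nominal level. The third applies Corollary \ref{cor-level} to data.

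\paragraph{Example 1: local dependence.}
Independent blocks of bounded size produce almost all of the inflation.

\begin{theorem}\label{thm-local}
Let $a=fq_1$ with $a+q_2<1$, and fix a standard selection rule. For every $\epsilon>0$ there is a block size $d$ with the following property. For all large multiples $m$ of $d$, there is a model in $\mathcal M_f$ in which $P_1$ consists of independent blocks of size $d$, the coordinates of $P_2$ are independent, and Procedure \ref{proc-main} has
\[
\FDR\ge\int_0^\infty\min\left(1,\ q_2+\frac au\right)e^{-u}\,du-\epsilon.
\]
The integral is at least $\Psi(a,q_2)-a$.
\end{theorem}
See Appendix \ref{app-sharp} for the proof.

\paragraph{Example 2: Gaussian test statistics.}
Let $Z$ be standard normal, $Z_+=\max(Z,0)$, and
\[
\ell(x)=E\min\left(1,\ xe^{Z_+^2/2}\right)=\frac x2+x\sqrt{\frac{\log(1/x)}{\pi}}+\Phib\left(\sqrt{2\log(1/x)}\right),\qquad 0<x<1.
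\]
Following the counterexample of \citet{Dob26} for two-sided tests, \citet{Lei26} showed that the FDR of the BH procedure at level $x$ can approach $\ell(x)$ for one-sided Gaussian tests. This requires negative correlations. For Procedure \ref{proc-main} the selection step has the same effect, so nonnegative correlations suffice.

\begin{theorem}\label{thm-gauss}
Let $q_1+q_2<1$, and select by the BH procedure at level $q_1$. For every $\epsilon>0$ there is a model with $P_{ij}=\Phib(X_{ij})$ in which
\[
\FDR\ge\ell(q_1)+\frac{q_2(1-q_1)}{2}-\epsilon.
\]
The $X_{ij}$ are jointly normal with unit variances, with mean zero if $h_{ij}=0$ and positive mean if $h_{ij}=1$. The follow-up study statistics are independent, and all correlations between primary study statistics lie in $[0,\epsilon]$.
\end{theorem}
See Appendix \ref{app-gauss} for the proof.

These models belong to $\mathcal M_1$ \citep{BY01}, and the selection rule is the one recommended by \citet{BH13}. Table \ref{tab-values} shows that the nominal level $0.05$ is exceeded at the levels used in their data examples. For any fixed $q_1/q_2$, the ratio of the lower bound to $q_1+q_2$ tends to infinity as the levels tend to zero.

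\begin{table}[ht]
\centering
\caption{The worst-case FDR of Procedure \ref{proc-main} at nominal level $0.05$ with $f=1$ (column 2), the lower bounds of Theorems \ref{thm-local} and \ref{thm-gauss} (columns 3--4), and the level of Corollary \ref{cor-level} for $q=0.05$ (column 5).}\label{tab-values}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(q_1,q_2)$ & PRDS & Local & Gaussian & $\widetilde q_1$\\ \hline
$(0.025,0.025)$ & 0.142 & 0.127 & 0.055 & 0.00382\\
$(0.04,0.01)$ & 0.178 & 0.156 & 0.071 & 0.00666\\ \hline
\end{tabular}
\end{table}

\paragraph{Example 3: Crohn's disease.}
In the data of \citet{Barrett08}, $m=635{,}547$ and $R_1=126$. With levels $(0.04,0.01)$, \citet{BH13} report 36 discoveries, which fall to 21 and 23 under their two modifications. The discoveries with levels $(0.00666,0.01)$ are a subset of the 36, so they can be read from the table in their Appendix D.

The 28 smallest primary study $p$-values in that table are at most $2.01\times10^{-7}$, which is below $28\widetilde q_1/m=2.93\times10^{-7}$. Their follow-up study $p$-values are below $28\times0.01/126$. For $29\le r\le36$, the $r$th smallest primary study $p$-value exceeds $r\widetilde q_1/m$. Thus there are 28 discoveries. The guarantee for them assumes the Simes inequality for the primary study $p$-values in $I_{01}$, which the other two modifications do not.

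\section{Discussion}\label{sec-discussion}

Positive dependence is harmless in the follow-up study and costly in the primary study. The exact cost is the logarithmic term in \eqref{eq-Psi}. It is free of $m$, and it is shared by all procedures that keep pace with Procedure \ref{proc-main}. An investigator can pay it with Corollary \ref{cor-level}, or reduce it by planning the size of the follow-up study.

Our counterexamples refute the conjecture of \citet{BH13} and \citet{HBB14} when it is read as a statement about PRDS, local positive dependence, or nonnegative Gaussian correlation. They rely on unfavorable configurations, in which $f_{01}$ is close to $f$ and few of the selected hypotheses replicate. They do not contradict the GWAS simulations in those papers, where $f_{01}$ was very small.

We have not found the exact worst case in two subclasses. For blocks of bounded size and a standard selection rule, Theorems \ref{thm-upper} and \ref{thm-local} determine it to within $fq_1$. For one-sided Gaussian tests with nonnegative correlations and $q_1=q_2$, it lies between the orders $q_1\sqrt{\log(1/q_1)}$ and $q_1\log(1/q_1)$.

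\appendix

\section{Proof of Theorem \ref{thm-upper}}\label{app-upper}

We use a form of the argument of \citet{BY01} and \citet{BR08} that is restricted to an increasing set.

\begin{lemma}\label{lem-prds}
Let $P$ have property PRDS and let $j$ be a true null hypothesis. Let $A$ be an increasing set, and let $T=T(P)\in\{0,\ldots,m\}$ be nonincreasing on $A$. Then for $c>0$,
\[
E\left(\frac{\ind[P\in A,\ T\ge1,\ P_j\le cT]}{\max(T,1)}\right)\le c\Pr(P\in A).
\]
\end{lemma}
\begin{proof}
The set $\{p\in A:T(p)\le r\}$ is increasing. Averaging in the definition of PRDS shows that $g_r(x)=\Pr(P\in A,\ T\le r\mid P_j\le x)$ is nondecreasing in $x$. Let $r_0$ be the least $r\in\{1,\ldots,m\}$ with $\Pr(P_j\le cr)>0$; if there is none, the left side is zero. Otherwise it equals
\[
\sum_{r=r_0}^m\frac{\Pr(P_j\le cr)}{r}\{g_r(cr)-g_{r-1}(cr)\}\le c\sum_{r=r_0}^m\{g_r(cr)-g_{r-1}(cr)\}.
\]
Since $g_{r-1}(cr)\ge g_{r-1}(c(r-1))$ for $r>r_0$, the last sum is at most $g_m(cm)\le\Pr(P\in A)$.
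\end{proof}

Let $a=fq_1$, and let $\mathcal F_1$ denote the primary study data. Let $V_{01}$ and $V'$ be the numbers of discoveries in $I_{01}$ and in $I_{00}\cup I_{10}$, respectively.

Given $\mathcal F_1$, the set $\mathcal R_1$ is fixed, $P_2$ has property PRDS, and $R$ is nonincreasing in $P_2$. If $R_1\geq1$, apply Lemma \ref{lem-prds}, with $A$ the whole space and $c=q_2/R_1$, to each of the at most $R_1$ indices in $\mathcal R_1\cap(I_{00}\cup I_{10})$. This gives
\begin{equation}\label{eq-follow}
E\left(\frac{V'}{\max(R,1)}\,\Big|\,\mathcal F_1\right)\le q_2,
\end{equation}
which is trivial if $R_1=0$.

If $I_{01}$ is empty we are done. Otherwise let $n=|I_{01}|$, let $Q_{(1)}\le\cdots\le Q_{(n)}$ be the sorted primary study $p$-values in $I_{01}$, and let $U=\min_k nQ_{(k)}/k$. If $V_{01}=v\ge1$, then $Q_{(v)}\le Rq_1/m$, so $U\le aR/v$. Thus, as in \citet{Su18}, $V_{01}/\max(R,1)\le a/U$. Since $U$ is determined by $\mathcal F_1$ and $\FDP\le1$, it follows from \eqref{eq-follow} that
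\begin{equation}\label{eq-cond}
E(\FDP\mid\mathcal F_1)\le\min\left(1,\ q_2+\frac aU\right).
\end{equation}

For $0<u<1$, the event $U\le u$ is the event that the BH procedure at level $u$ on these $n$ $p$-values makes a rejection. Let $T$ be its number of rejections. Summing Lemma \ref{lem-prds} with $c=u/n$ over $I_{01}$ gives the Simes inequality $\Pr(U\le u)\le u$. The right side of \eqref{eq-cond} is nonincreasing in $U$, so its expectation is at most $\Psi(a,q_2)$. \qed

\paragraph{Proof of Remark \ref{rem-ext}.}
For item 1, apply the last step to $\min(CU,1)$ in place of $U$ and $Ca$ in place of $a$. For item 2, a null $p$-value $P$ and any random $T\in\{1,\ldots,n\}$ satisfy $E(\ind[P\le cT/H_n]/T)\le c$ \citep{BY01,BR08}. Taking $n=R_1$ and $c=q_2/R_1$ gives \eqref{eq-follow}. For item 3, the FDP of a union is at most the sum of the two FDPs. \qed

\section{Proofs of Theorems \ref{thm-sharp} and \ref{thm-local}}\label{app-sharp}

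Let $a=fq_1$ and $\phi(u)=\min(1,q_2+a/u)$. We construct a primary study with a latent state $l$. In state $l$ the null $p$-values are $1/u_l$ times as frequent as expected at one particular threshold. The number of selected hypotheses decreases with $l$, in such a way that the procedure stops at this threshold. The null $p$-values are maxima of a shared and an individual variable, as in the distributions of \citet{CA81}.

\subsection{The construction}

Fix a grid $0=u_0<u_1<\cdots<u_L$, an integer $N\ge1$ and $\delta\in(0,1/2)$. Divide the hypotheses into $B>u_L$ blocks of size $d$, so that $m=Bd$. We take $\eta>0$ sufficiently small in terms of the grid, $N$, $\delta$, $f$, the levels and the selection rule. The constants in $O(\cdot)$ may depend on these quantities, but not on $\eta$, $B$ or $d$. For $l=1,\ldots,L$ let
\begin{gather*}
n_l=\eta^l,\qquad y_l=\eta^{2L+1-l},\qquad\sigma_l=1-\phi(u_l)+2\delta,\qquad x_l=(1-\delta)\frac{q_2y_l}{n_l},\\
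\pi_l=\frac{u_l}{B},\qquad w_l=\frac{q_1y_l}{u_l},\qquad t_l=\pi_lw_l=\frac{q_1y_l}{B}.
\end{gather*}
Set $\pi_0=w_0=t_0=0$ and $\pi_{L+1}=w_{L+1}=t_{L+1}=1$.

Each block has a state $J\in\{1,\ldots,L+1\}$ with $\Pr(J\le l)=\pi_l$. Each hypothesis has a variable $W_j\in\{1,\ldots,L+1\}$ with $\Pr(W_j\le l)=w_l$, and a random type. All of these are independent. The $p$-values are given in the table below, where $l=1,\ldots,L$ and $J$ is the state of the block containing $j$. The uniform variables are drawn independently.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Probability & Set & $P_{1j}$ & $P_{2j}$\\ \hline
$00$ & $1-f$ & $I_{00}$ & $t_{\max(J,W_j)}$ & $U(0,1)$\\
$01$ & $f-\sum_l(n_l+\sigma_ly_l)$ & $I_{01}$ & $t_{\max(J,W_j)}$ & $0$\\
$(l,0)$ & $n_l$ & $I_{10}$ & $\ind[J>l]$ & $U(0,1)$\\
$(l,1)$ & $\sigma_ly_l$ & $I_{11}$ & $\ind[J>l]$ & $U(0,x_l)$\\ \hline
\end{tabular}
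\end{center}
Given the types, the coordinates of $P_2$ are independent of each other and of $P_1$.

\begin{lemma}\label{lem-valid}
Given the types, the null $p$-values of the primary study are valid and $P_1$ has property PRDS.
\end{lemma}
\begin{proof}
Let $j\in I_{00}\cup I_{01}$ and $M=\max(J,W_j)$. Then $\Pr(P_{1j}\le t_l)=\pi_lw_l=t_l$ at each support point, so $P_{1j}$ is valid. We have $\Pr(J\le i\mid M=l)=1$ for $i\ge l$. For $i<l$,
\[
\Pr(J\le i\mid M=l)=\frac{\pi_i}{v_l},\qquad\text{where }
v_l=\frac{t_l-t_{l-1}}{w_l-w_{l-1}}=\pi_l+\frac{(\pi_l-\pi_{l-1})w_{l-1}}{w_l-w_{l-1}}.
\]
For $l\le L$ we have $w_{l-1}/w_l=O(\eta)$, so $v_l=(u_l+O(\eta))/B$. Also $v_{L+1}\ge1$. Hence $v_l$ increases in $l$ for small $\eta$, and the law of $J$ given $M=l$ is stochastically increasing in $l$.

Every other coordinate of $P_1$ is a function of $J$ and of variables independent of $(J,W_j)$, and it is nondecreasing in $J$. Therefore $\Pr(P_1\in D\mid M=l)$ is nondecreasing in $l$ for each increasing set $D$.
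\end{proof}

For $l\le L$, let $E_l$ be the event that exactly one block has state $l$, no block has a smaller state, and at most $N$ blocks have a state at most $L$. Below, ``with high probability'' refers to the conditional probability given states that belong to $E_l$, as $d\to\infty$ with $\eta$ fixed. Blocks in state $L+1$ have all primary study $p$-values equal to one. So at most $N$ blocks matter, and the convergence is uniform in $B$ and in the states.

\begin{lemma}\label{lem-count}
On $E_l$, with high probability:
\begin{enumerate}
\item $\mathcal R_1=\{j:P_{1j}<1\}$ and $R_1=(1+O(\eta))n_ld$;
\item $R\ge y_ld$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the hypotheses with $P_{1j}<1$. Those of type $(l,0)$ are in the block with state $l$, and their expected number is $n_ld$. The rest are of type $(i,0)$ with $i>l$, or of type $(i,1)$, or are primary study nulls with $W_j\le L$. Their expected number is $O(\eta^{l+1}+\eta^{L+1})d=O(\eta)n_ld$. By the law of large numbers, the total is $(1+O(\eta))n_ld$.

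All of these $p$-values are at most $t_L=O(\eta)n_l/B$. For small $\eta$ this is below the fixed threshold $t$. It is also below the BH critical value for $n_ld/2$ rejections, which is a fixed multiple of $n_l/B$. A standard rule never selects a $p$-value equal to one, so item 1 follows.

Let $r=\lceil y_ld\rceil$. Then $rq_1/m\ge t_l$, and by item 1, $rq_2/R_1\ge x_l$ for small $\eta$. Hence $\mathcal R(r)$ contains the following hypotheses from the block with state $l$: those of type $01$ with $W_j\le l$, those of type $(l,0)$ with $P_{2j}\le x_l$, and all those of type $(l,1)$. Their expected number, divided by $y_ld$, is
\[
\frac{a}{u_l}-O(\eta)+(1-\delta)q_2+\sigma_l\ \ge\ 1+\delta-O(\eta)\ >\ 1.
\]
So $|\mathcal R(r)|\ge r$ with high probability, and $R\ge r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}

Procedure \ref{proc-main} keeps pace with itself. By Theorem \ref{thm-upper}, it is therefore enough to prove item 2. Take $B=N=1$ and $u_L<1$, so that $d=m$ and $E_l=\{J=l\}$.

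Condition on $J=l\le L$, but not on the types. The pairs $(P_{1j},P_{2j})$ are then independent draws from a distribution that does not depend on $m$. By Definition \ref{def-pace} and Lemma \ref{lem-count}, with high probability
\begin{equation}\label{eq-size}
|\mathcal D|\ge(1-\delta)y_lm.
\end{equation}

We bound the true discoveries in two parts. First, $\sum_{i\le l}\sigma_iy_i=(\sigma_l+O(\eta))y_l$. So with high probability there are at most $(\sigma_l+\delta)y_lm$ hypotheses of types $(i,1)$ with $i\le l$.

Second, a hypothesis of type $(i,1)$ with $i>l$ has $P_{1j}=0$, and so does a hypothesis of type $(l,0)$. The triples consisting of a type and two $p$-values are independent across hypotheses. By Bayes' rule, given all the $p$-values, the probability that hypothesis $j$ has a type $(i,1)$ with $i>l$ is at most
\[
\frac1{n_l}\sum_{i>l}\frac{\sigma_iy_i}{x_i}=\frac1{n_l}\sum_{i>l}\frac{\sigma_in_i}{(1-\delta)q_2}=O(\eta).
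\]
The set $\mathcal D$ depends only on the $p$-values and on independent randomization. Hence the expected proportion of these types in $\mathcal D$ is $O(\eta)$.

Combining the two parts with \eqref{eq-size},
\begin{equation}\label{eq-state}
\liminf_{m\to\infty}E(\FDP\mid J=l)\ge1-\frac{\sigma_l+\delta}{1-\delta}-O(\eta)\ge\phi(u_l)-8\delta-O(\eta).
\end{equation}
Thus the FDR, averaged over the types, has lower limit at least
\begin{equation}\label{eq-riemann}
\sum_{l=1}^L(u_l-u_{l-1})\phi(u_l)-8\delta-O(\eta).
\end{equation}

Type $01$ has probability less than $f$, so $\Pr(f_{01}>f)\to0$. For large $m$, some fixed assignment of types with $f_{01}\le f$ therefore has an FDR that is at least \eqref{eq-riemann}, up to $o(1)$. By Lemma \ref{lem-valid} this model belongs to $\mathcal M_f$. Let $\eta\to0$, then $\delta\to0$, and then refine the grid with $u_L\to1$. The sum converges to $\int_0^1\phi(u)\,du=\Psi(a,q_2)$. \qed

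\subsection{Proof of Theorem \ref{thm-local}}

On $E_l$, with high probability, $R\ge y_ld$ and $q_2R/R_1\ge x_l$ by Lemma \ref{lem-count}. No hypothesis of type $(i,1)$ with $i<l$ is selected. With high probability, at most $(\sigma_l+\delta)y_ld\le(\sigma_l+\delta)R$ hypotheses of type $(l,1)$ are selected.

Consider the selected hypotheses of types $(i,1)$ with $i>l$. The expected number of them with $P_{2j}\le x$ is at most $Ndx\sum_{i>l}\sigma_iy_i/x_i=O(\eta)n_ldx$. By the Glivenko--Cantelli theorem, with high probability the actual number is $O(\eta)n_ldx$ simultaneously for all $x\ge x_l$. At $x=q_2R/R_1$ this is $O(\eta)R$. Hence, with high probability on $E_l$,
\[
\FDP\ge\phi(u_l)-3\delta-O(\eta).
\]

As $B\to\infty$, the numbers of blocks in states $1,\ldots,L$ converge in law to independent Poisson variables with means $u_l-u_{l-1}$. So $\lim_{N\to\infty}\lim_{B\to\infty}\Pr(E_l)=(u_l-u_{l-1})e^{-u_l}$.

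Choose the grid so that $\sum_l(u_l-u_{l-1})e^{-u_l}\phi(u_l)$ is within $\epsilon/2$ of $\int_0^\infty\phi(u)e^{-u}du$. Then choose, in this order, $N$ large, $\delta$ small, $\eta$ small and $d$ large. For all large $B$, the FDR averaged over the types exceeds the integral minus $3\epsilon/4$. Fixing the types as in the previous proof gives the required model.

Finally, $0\le\phi(u)-q_2\le a/u$ and $e^{-u}\ge1-u$. So the integral is at least
\[
q_2+\int_0^1\{\phi(u)-q_2\}(1-u)\,du\ge\Psi(a,q_2)-a.\qquad\qed
\]

\section{Proof of Theorem \ref{thm-planned}}\label{app-planned}

Let $A=\{p:|\mathcal S(p)|\le K\}$, which is an increasing set. We use the notation of Appendix \ref{app-upper}.

Suppose first that $P_1\in A$. Then \eqref{eq-follow} holds, by Lemma \ref{lem-prds} with $c=q_2/K$, because at most $K$ hypotheses are selected. For fixed $P_2$, increasing $P_1$ within $A$ shrinks $\mathcal S$ and leaves the follow-up study thresholds unchanged. So $R$ is nonincreasing in $P_1$ on $A$. Condition on $P_2$, and sum Lemma \ref{lem-prds} with $c=q_1/m$ over $I_{01}$. This gives $E(\ind[P_1\in A]\,V_{01}/\max(R,1))\le a(1-\beta)$, and therefore
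\[
E(\FDP\,\ind[P_1\in A])\le(q_2+a)(1-\beta).
\]

Suppose next that $P_1\notin A$. Let $g(u)=\min(1-q_2,a'/u)$. By \eqref{eq-cond}, $E(\FDP\mid\mathcal F_1)\le q_2+g(U)$, where we take $U=1$ if $I_{01}$ is empty. Since $g$ is nonincreasing and $\Pr(U\le u)\le u$ for $u<1$,
\[
E(g(U)\,\ind[P_1\notin A])\le\int_0^\infty\min\{\beta,\ \Pr(g(U)>x)\}\,dx\le\int_0^\beta g(u)\,du.
\]
Adding the two cases gives \eqref{eq-planned1}. Its right side has derivative $g(\beta)-a$ in $\beta$. It is therefore largest at $\beta=a'/a$, where it equals \eqref{eq-planned2}.

For sharpness, use the construction of Appendix \ref{app-sharp} with $B=N=1$. For $l<L$, replace $q_1$ by $q_1'$ in the definitions of $w_l$, $t_l$ and $\phi(u_l)$. Lemma \ref{lem-valid} and item 1 of Lemma \ref{lem-count} are unaffected. Let $K=\lceil(1+\delta)n_Lm\rceil$. With high probability, Procedure \ref{proc-planned} then uses step 2 in the states $l<L$ and step 1 in state $L$.

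In state $l$, the primary study threshold at $r=\lceil y_lm\rceil$ is at least $t_l$, and the follow-up study threshold is at least $x_l$. For $l=L$ the latter holds for large $m$ because $(1-\delta)(1+\delta)<1$. The count in Lemma \ref{lem-count} gives $R\ge y_lm$, so \eqref{eq-size}, \eqref{eq-state} and \eqref{eq-riemann} hold. Let $\eta\to0$ and $\delta\to0$. Then let $u_{L-1}\uparrow a'/a$ and $u_L\uparrow1$, while refining the grid on $[0,u_{L-1}]$. The sum in \eqref{eq-riemann} converges to the right side of \eqref{eq-planned1} at $\beta=a'/a$. \qed

\section{Proof of Theorem \ref{thm-gauss}}\label{app-gauss}

Write $a=q_1$, $b=q_2$ and $z_t=\Phib^{-1}(t)$. The normal hazard function is $x+o(1)$ as $x\to\infty$. This has two consequences. First, $z_{kt}-z_t\to0$ as $t\to0$, uniformly for $k$ in compact subsets of $(0,\infty)$. Second, for fixed $\theta>0$ and $\Delta$, as $\lambda\to0$,
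\begin{equation}\label{eq-tail}
\frac{\Phib(x-\lambda\Delta+o(\lambda))}{\Phib(x)}\to e^{\theta\Delta}\qquad\text{if }x=\theta/\lambda+O(1).
\end{equation}
The use of \eqref{eq-tail} for null statistics with a vanishing factor loading follows \citet{Lei26}.

\paragraph{The model.}
Let $c>0$ and $\kappa,s,\lambda\in(0,1)$, and let $g(z)=\Phib\{(c/\kappa-\kappa z)/\sqrt{1-\kappa^2}\}$. Let
\[
X_{1j}=\mu_{1j}+\lambda_jZ+\sqrt{1-\lambda_j^2}\,\varepsilon_{1j},\qquad X_{2j}=\mu_{2j}+\varepsilon_{2j},
\]
where $Z$ and the $\varepsilon_{ij}$ are independent standard normals. There are four groups, with the following fractions of the $m$ hypotheses up to rounding.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Group & Set & Fraction & $\mu_{1j}$ & $\lambda_j$ & $\mu_{2j}$\\ \hline
1 & $I_{01}$ & $1-s\{1+c+1/g(0)\}$ & $0$ & $\lambda$ & $\infty$\\
2 & $I_{11}$ & $s$ & $\infty$ & $0$ & $c\lambda$\\
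3 & $I_{10}$ & $cs$ & $\infty$ & $0$ & $0$\\
4 & $I_{10}$ & $s/g(0)$ & $z_s-c/\kappa$ & $\kappa$ & $0$\\ \hline
\end{tabular}
\end{center}
An infinite mean stands for a $p$-value of zero. For fixed $m$, all $p$-values below $\min(a,b)/m$ act as zeros. So at the end the infinite means can be replaced by large finite ones, with an arbitrarily small change in the FDR.

We take limits in the order $m\to\infty$, $\lambda\to0$, $s\to0$, $\kappa\to0$, and finally $c\to\infty$. Eventually all the fractions and the mean in group 4 are positive, and all primary study correlations lie in $[0,\kappa^2]$.

Fix $c$ and condition on $Z=z$. Write $o(1)$ for terms that vanish in probability under the first four limits. Given $Z$, the $p$-values are independent. Since $m\to\infty$ first, the Glivenko--Cantelli theorem lets us replace the empirical distribution function of each group by its expectation. We need the following three distribution functions:
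\[
F_1(t)=\Phib\left(\frac{z_t-\lambda z}{\sqrt{1-\lambda^2}}\right),\qquad
F_4(t)=\Phib\left(\frac{z_t-z_s+c/\kappa-\kappa z}{\sqrt{1-\kappa^2}}\right),\qquad
G(x)=\Phib(z_x-c\lambda).
\]
The first two are for $P_{1j}$ in groups 1 and 4, and the third is for $P_{2j}$ in group 2.

\paragraph{The number selected.}
Let $\rho=R_1/m$. Exactly $R_1$ primary study $p$-values are at most $a\rho$, and $F_1(t)\to t$ uniformly as $\lambda\to0$. Hence
\[
(1-af_{01})\frac{\rho}{s}=1+c+\frac{F_4(a\rho)}{g(0)}+o(1),
\]
where the error vanishes already under the first two limits. So $\rho/s$ lies between two positive constants that do not depend on $s$. As $s\to0$ we get $z_{a\rho}-z_s\to0$, $F_4(a\rho)\to g(z)$ and $f_{01}\to1$. By \eqref{eq-tail}, $g(z)/g(0)\to e^{cz}$ as $\kappa\to0$. Therefore
\[
\frac\rho s=\nu+o(1),\qquad\text{where }\nu=\frac{1+c+e^{cz}}{1-a}.
\]

\paragraph{The number of discoveries.}
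Fix $\theta>0$, and let $y=\Phib(\theta/\lambda)$ and $r=\lceil ym\rceil$. For small $\lambda$ and large $m$ we have $r\le R_1$, so every primary study $p$-value at most $ra/m$ is selected. By \eqref{eq-tail} with $\Delta=z-\theta/2$ and with $\Delta=c$,
\[
\frac{F_1(ay)}{ay}=e^{\theta z-\theta^2/2}+o(1),\qquad\frac{G(by/\rho)}{by/\rho}=e^{c\theta}+o(1).
\]
Counting groups 1, 2 and 3 gives
\begin{equation}\label{eq-gcount}
\frac{|\mathcal R(r)|}{r}\ge ae^{\theta z-\theta^2/2}+\frac{be^{c\theta}}{\nu}+\frac{bc}{\nu}+o(1).
\end{equation}

Suppose that the three terms on the right sum to more than one. Then $R\ge ym$ with probability tending to one. The true discoveries are the members of group 2 with $P_{2j}\le bR/R_1$. Since $G$ is concave, $G(x)/x$ is nonincreasing, and so
\begin{equation}\label{eq-gfdp}
1-\FDP\le\frac{sG(bR/R_1)}{R/m}+o(1)\le\frac{sG(by/\rho)}{y}+o(1)=\frac{be^{c\theta}}{\nu}+o(1).
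\end{equation}

\paragraph{The choice of $\theta$.}
Let $\psi(z)=\min\{1,\ ae^{z_+^2/2}+b(1-a)\ind[z\le0]\}$, and fix $0\le\gamma<\psi(z)$. Choose $\theta$ so that $be^{c\theta}/\nu=1-\gamma$. As $c\to\infty$ we have $\nu\to\infty$, so $\theta>0$ for large $c$. Moreover $\theta\to z_+$ and $bc/\nu\to b(1-a)\ind[z\le0]$.

The sum in \eqref{eq-gcount} therefore has a limit of at least $\psi(z)+1-\gamma>1$. For large $c$, \eqref{eq-gfdp} gives $\FDP\ge\gamma+o(1)$. Thus the iterated lower limit of $E(\FDP\mid Z=z)$ is at least $\psi(z)$ for every $z$. Applying Fatou's lemma at each of the five limits, the iterated lower limit of the FDR is at least
\[
E\psi(Z)=\ell(a)+\frac{b(1-a)}{2}.
\]
Choosing $c,\kappa,s,\lambda$ and $m$ in turn, with $\lambda\le\kappa\le\sqrt\epsilon$, gives the required model. \qed

\end{document}
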